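\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tA}{\tilde A}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\P{Poincar\'e }

\begin{document}

\begin{center}
{\large\bf Twist Symmetry and the Uniqueness\\ of Noncommutative Gauge Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip1cm

\begin{abstract}
We determine all the twisted \P invariant interactions of fields of
spin at most one on four-dimensional Moyal space-time whose field
equations can be solved perturbatively. The vertices may contain any
finite number of derivatives, and neither a gauge group nor a
transformation law is assumed. Up to a field redefinition, the
resulting theories are exactly the single-trace $\star$-gauge theories
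of products of $U_\star(n)$ groups, with matter in the (anti)fundamental,
bifundamental, adjoint or singlet representations, and possibly with
neutral Maxwell fields coupled through their field strengths. For any
other gauge algebra the field equations are obstructed for a
superposition of at most three plane waves, whatever terms are added
to the action. The same obstruction occurs in every twisted \P
invariant deformation of Einstein gravity about flat space.
\end{abstract}

\newpage

\section{Introduction}

Field theories on the noncommutative (NC) space-time with
$[x^\mu,x^\nu]_\star=i\theta^{\mu\nu}$ \cite{SW} retain the \P symmetry
in a twisted form \cite{CKNT}. It is natural to ask which gauge
symmetries can coexist with it.

In the traditional NC gauge theories \cite{Hayakawa} the gauge
parameters multiply the fields with the $\star$-product. This
transformation law is subject to a no-go theorem
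\cite{nogo,Terashima}: the group is a product of factors $U_\star(n)$,
and a matter field carries at most one fundamental and one
antifundamental index. Several constructions aim at lifting these
restrictions. They use the Seiberg-Witten map with enveloping algebras
\cite{envelope}, a twisted coproduct for the gauge generators
\cite{Vassilevich,ADMSW} or, more recently, braided gauge symmetry
\cite{braided,GS,bQED}. Diffeomorphisms have been twisted as well, in
order to obtain NC gravity \cite{gravity}.

Chaichian and Tureanu \cite{CT} argued that twisting the gauge
generators conflicts with the gauge principle, and concluded that the
$\star$-gauge theories are the only correct ones. Later work supports
this conclusion. An ansatz for a twist made of covariant derivatives
fails at second order in $\theta$ \cite{CTZ}. Following an observation
of \cite{AMV}, Giller et al.\ \cite{Giller} showed that the action
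$\int{\rm Tr}\,F\star F$, with the potential restricted to an
irreducible matrix Lie algebra, gives rise to additional constraints
unless the algebra is $u(n)$. The no-go theorem has been argued to
survive the Seiberg-Witten map \cite{CPST}, and Deser's self-coupling
procedure applied to a particular nonlocal current leads again to
$U_\star(n)$ \cite{BP}. Each of these arguments starts from a given
transformation law, twist, action or current. They leave open whether
another law, or further terms in the action, could produce a different
theory.

In this Letter we prove uniqueness without making such a choice. We
take the general twisted \P invariant action for fields of spin at most
one, and ask only that solutions of the free equations extend to
perturbative solutions. We show that the action is then a $\star$-gauge
theory, to all orders in fields and derivatives, up to a field
redefinition (Theorem \ref{main}). The $\star$-transformation law, which
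is the hypothesis of the no-go theorem, is thus derived. For spin two
we show that no such deformation of general relativity exists
(Theorem \ref{grav}). The proofs combine the theory of consistent
interactions \cite{Wald,BBvD,BBH} with the fact that the Moyal phase
records the ordering of the fields \cite{Filk}.

\section{Actions with twisted \P symmetry}

We work in four-dimensional Minkowski space, with any real constant
$\theta\neq0$. The multiplet $\Phi=(A_\mu,\chi)$ consists of finitely
many massless vector fields $A_\mu$ and matter fields $\chi$. The latter
are scalars, Weyl spinors with their conjugates, and massive vectors.
The free action $S_2=\frac12\int\Phi\cdot K\Phi$ is a sum of Maxwell,
Klein-Gordon, Dirac-Majorana and Proca actions, with positive kinetic
terms and arbitrary masses. It is invariant under
\be
\delta^0_\alpha A_\mu=\partial_\mu\alpha\ ,\qquad\delta^0_\alpha\chi=0\ .
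\ee
We write $f=dA$, and $f^\pm$ for its self-dual and anti-self-dual parts.
Let $\cH$ be the complexified space of internal indices of $\Phi$, and
$\cA\subset\cH$ that of $A_\mu$. The kinetic terms define a symmetric
bilinear form $\langle\ ,\ \rangle$ on $\cH$. Complex conjugation defines
an antilinear involution $x\mapsto x^*$, with $\langle x^*,x\rangle>0$
for $x\neq0$.

On plane waves the $\star$-product gives
\be\label{phase}
e^{ip_1x}\star\dots\star e^{ip_nx}=e^{i\varphi}e^{iPx}\ ,\qquad
\varphi=-\frac12\sum_{j<k}p_{j\mu}\theta^{\mu\nu}p_{k\nu}\ ,\qquad
P=\sum_jp_j\ .
\ee
The twisted action of the \P algebra on $n$ fields is the ordinary one
conjugated by $e^{i\varphi}$. An $n$-linear Lagrangean with kernel
$V(p_1,\dots,p_n)e^{i\varphi}$ is therefore a twisted scalar exactly when
$V$ is an ordinary Lorentz invariant. We assume locality in the sense
that each $V$ is a polynomial, of unrestricted degree. Accordingly, by a
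{\it twisted \P invariant action} we mean a real formal series
\be\label{S}
S=S_2+S_3+S_4+\dots\ ,
\ee
where $S_n$ is the integral of a $\star$-polynomial of degree $n$ in the
fields and their derivatives, with constant Lorentz invariant
coefficients. A {\it field redefinition} is a real, Lorentz covariant
series of $\star$-polynomials $\Phi\to\Phi+O(\Phi^2)$.

We treat $\star$-polynomials as linear combinations of words in the
components of the fields and their derivatives. Under the integral,
words are identified up to graded cyclic permutations and total
derivatives. All the identities below hold in this sense, that is,
separately for each ordering. Since finite-dimensional representations
of the Lorentz group are completely reducible, a solvable covariant
linear equation for such polynomials has a covariant solution, which we
always choose.

The standard examples of (\ref{S}) are the following. Take the group
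$U_\star(n_1)\times\dots\times U_\star(n_\ell)$, with Hermitian matrix
potentials $A^{(r)}$ and parameters $\alpha^{(r)}$. Add a label $r=0$, with
$n_0=1$ and $A^{(0)}=\alpha^{(0)}=0$. A matter field of type $(r,t)$ is an
$n_r\times n_t$ matrix, and
\be\label{stargauge}
\begin{gathered}
\delta A^{(r)}_\mu=\partial_\mu\alpha^{(r)}+i[\alpha^{(r)},A^{(r)}_\mu]_\star\ ,
\qquad
\delta\chi=i\alpha^{(r)}\star\chi-i\chi\star\alpha^{(t)}\ ,\\
D_\mu\chi=\partial_\mu\chi-iA^{(r)}_\mu\star\chi+i\chi\star A^{(t)}_\mu\ .
\end{gathered}
\ee
The field strength
$F^{(r)}_{\mu\nu}=f^{(r)}_{\mu\nu}-i[A^{(r)}_\mu,A^{(r)}_\nu]_\star$ has type
$(r,r)$. We also allow neutral Maxwell fields, which enter only through
their curl, regarded as a field strength of type $(0,0)$. By a
{\it $\star$-gauge theory} we mean an action (\ref{S}) which is a sum of
single traces
\be\label{trace}
\int d^4x\ {\rm Tr}\,(O_1\star O_2\star\dots\star O_n)\ .
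\ee
Here each $O_j$ is a field strength, a matter field or a multiple
covariant derivative of one, of type $(r_j,r_{j+1})$, with $r_{n+1}=r_1$.

\section{The concept of consistent interaction}

Since the meaning of NC gauge invariance is the point at issue, we use
a criterion which refers only to the field equations, in the spirit of
\cite{Wald}. A {\it free wave} is a solution $ue^{ipx}$ of $K\Phi=0$. For
$A_\mu$ these are the transverse waves with $p^2=0$, and the longitudinal
waves $u_\mu\propto p_\mu$ with any $p$. We call $m$ waves non-resonant if
$p_I^2$ is neither zero nor a squared mass, for every partial sum
$p_I=\sum_{j\in I}p_j$ with $|I|\geq2$. As in \cite{RS}, we give the
waves nilpotent amplitudes, $\tau_j^2=0$, which are Grassmann odd for
fermions, and put $\tau_I=\prod_{j\in I}\tau_j$.

We say that $S$ is {\it consistent} if for every non-resonant family of
free waves its field equations $E=0$ have a solution
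\be\label{pert}
\Phi=\sum_{j=1}^m\tau_ju_je^{ip_jx}+\sum_{|I|\geq2}\tau_I\Phi_I(x)\ ,
\ee
where the $\Phi_I$ are finite sums of plane waves with polynomial
coefficients. If this fails, the interaction imposes constraints on
arbitrarily weak free fields. Consistency is preserved by field
redefinitions.

Invariance under any translation invariant field variation
$\delta^0_\alpha+O(\Phi)$ implies consistency. Indeed, its Noether
identity equates the divergence of the equation for $A_\mu$ to an
expression linear in $E$ and at least linear in $\Phi$. If the equations
have been solved for all the proper subsets of $I$, the source in the
equation for $\Phi_I$ is therefore conserved. At a non-resonant momentum
$K(p_I)$ can be inverted on conserved sources. In particular, all
$\star$-gauge theories are consistent.

We now derive a necessary condition. We write $w\approx0$ if $w$ is a sum
of words each of which contains a component of $K\Phi$, or a derivative
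of one, as a factor. Let $\cR=\mathbb C[p_\mu]$, and let $M$ be the
$\cR$-module of linear local expressions in $\Phi$, modulo those which
are $\approx0$.

An element $w\in M$ which vanishes on all free waves is zero. For a
matter field of mass $\mathsf m$ there is a polynomial matrix $Q$ with
$KQ=QK=p^2-\mathsf m^2$, whose columns are free waves on the shell. If
$wQ=0$ on the shell, then $wQ=(p^2-\mathsf m^2)w'$ and $w=w'K$. For $A_\mu$,
an expression which vanishes on longitudinal waves depends only on $f$
and its derivatives. Modulo the Maxwell equations these reduce to the
totally symmetrized spinor derivatives of $f^\pm$ \cite[Sect.~5.10]{PR}.
On waves of the corresponding helicity, with $p=\lambda\bar\lambda$, they
become the independent monomials $\lambda^{k+2}\bar\lambda^k$ and
$\lambda^k\bar\lambda^{k+2}$. It follows also that an element of
$M^{\otimes m}$ which vanishes on all $m$-tuples of free waves is zero.

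Let now $\delta_\alpha$ be any variation, obeying the ordinary Leibniz
rule, for which $\delta_\alpha\Phi$ is a $\star$-polynomial linear in a
parameter $\alpha(x)$. Suppose that $\delta_\alpha S$ has no terms of
degree less than $m$ in the fields. By cyclicity and partial
integration,
\be
\delta_\alpha S=\int\delta_\alpha\Phi\star E
=\int\alpha^a\star\left(w_a+O(\Phi^{m+1})\right)\ ,
\ee
with $w_a$ of degree $m$. The expression in brackets vanishes on
solutions. Inserting (\ref{pert}) and taking the coefficient of
$\tau_1\cdots\tau_m$, we obtain
\be\label{orderings}
\sum_{\sigma}\pm\,e^{i\varphi_\sigma}\,w_a(\sigma1,\dots,\sigma m)=0\ .
\ee
The sum runs over the orderings of the $m$ waves, $\varphi_\sigma$ is the
phase (\ref{phase}), and $w_a(1,\dots,m)$ is the polynomial kernel of
$w_a$ evaluated on the waves.

The free waves are spanned by the families $u=Q(p)v$ on a mass shell,
$u_\mu=b_{\mu\nu}p^\nu$ on the light cone, with $b$ antisymmetric, and
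$u_\mu=p_\mu$ with $p$ arbitrary. Choose one family for each wave. The
parameters then range over an irreducible complex affine variety, and
(\ref{orderings}) extends to the whole of it by analyticity. For
$\sigma\neq\sigma'$ we have
$\varphi_\sigma-\varphi_{\sigma'}=\sum_{j<k}c_{jk}\,p_j\theta p_k$ with some
$c_{jk}\neq0$. This function is affine in each momentum, and a mass
shell lies in no hyperplane. If it were constant on the variety, it
would be constant for all momenta, which is impossible for $\theta\neq0$.

Exponentials of polynomials with non-constant differences are linearly
independent over the rational functions. To see this, take a shortest
relation, divide by its first term and differentiate. By minimality
every term is constant, so that the exponential of a non-constant
polynomial is rational. This is impossible, because on a suitable curve
that exponential has an essential singularity at infinity. Thus each
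term of (\ref{orderings}) vanishes by itself, and $w_a=0$ in
$M^{\otimes m}$. We have proved:

\begin{lemma}\label{sep}
If $S$ is consistent for $m$ waves, and $\delta_\alpha S$ has no terms of
degree less than $m$ in the fields, then its term of degree $m$ is
$\int\alpha^a\star w_a$ with $w_a\approx0$.
\end{lemma}

This is the only place where $\theta\neq0$ is used. By cyclicity and
partial integration, such a term can be written as
$-\delta^{m-1}_\alpha S_2$, with $\delta^{m-1}_\alpha\Phi$ of degree $m-1$ in
the fields.

We need one more fact about the free theory. Let $X\Phi$ be linear in
$\Phi$ and in each of one or more arbitrary parameters, and let $XS_2=0$.
Varying this identity with respect to $\Phi$ gives $KX\Phi\approx0$.
Evaluate one ordering of $X\Phi$ on a free wave and on plane-wave
parameters. For generic momenta of the parameters the total momentum
is off all the shells, where the kernel of $K$ is pure gauge. The matter
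components and the linearized field strength of the result then vanish.
They are polynomials in the momenta of the parameters, so they vanish
identically. Hence:

\begin{lemma}\label{free}
If $XS_2=0$, each ordering of $X\Phi$ maps a free wave to a wave with no
matter components and zero linearized field strength. This holds also
when the parameters have zero momentum.
\end{lemma}

\section{Gauge invariance of ordered vertices}

We next find the Lorentz invariant functionals $U_n$ of degree $n\geq3$
which satisfy
\be\label{ward}
\delta^0_\alpha U_n\approx0\ .
\ee
The cyclically symmetric kernel $V$ of $U_n$ can be regarded as an
ordinary Lagrangean, linear in each of $n$ distinct copies
$\Phi_1,\dots,\Phi_n$ of the multiplet. We call $V$ {\it trivial} if it is
$\approx0$ up to a total derivative, and {\it invariant} if it is built
from $f$, $\chi$ and their derivatives. The problem is now a commutative
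one, and both the descent method and the type of answer are known from
local BRST cohomology \cite{BBH}. We give the derivation, because we
need the complete list for arbitrary masses and numbers of derivatives.

Let $N\subset M$ be the submodule generated by $f$ and $\chi$. It is a
direct sum of modules supported on single mass shells. For a matter
field, the injective matrix $K$ is a free resolution of length one. The
modules $N_\pm$ generated by $f^\pm$ have the relations $df^\pm=0$, and the
resolutions
\be\label{res}
0\to\cR\xrightarrow{\ p\ }\cR\otimes\Lambda^1
\xrightarrow{(p\wedge\,\cdot\,)^\pm}\cR\otimes\Lambda^{2,\pm}\to N_\pm\to0\ .
\ee
Here exactness follows because $(p\wedge v)^\pm=0$ forces $v\propto p$ when
$p^2\neq0$. The first map splits away from $p=0$. Every summand of $N$
therefore has projective dimension at most 2, and at most 1 away from
$p=0$.

We claim that on forms with coefficients in $N^{\otimes m}$, $m\geq1$, the
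total exterior derivative has the cohomology
\be\label{vanish}
H^q(d;N^{\otimes m})=0\qquad\mbox{for}\quad q\leq\min(m,3)\ .
\ee
This complex is the Koszul complex of the four components of $P$. For a
finitely generated module ${\cal N}$ over a polynomial ring, the Koszul
cohomology vanishes in degrees below the minimum of
${\rm depth}\,{\cal N}_{\mathfrak p}={\rm ht}\,\mathfrak p-{\rm pd}\,{\cal N}_{\mathfrak p}$,
taken over the primes in the support of ${\cal N}$ which contain $P$
\cite[1.2.10, 1.3.3, 1.6.17]{BH}. Take for ${\cal N}$ a product of $m$
summands of $N$. Such a prime is an irreducible variety ${\cal Y}$ of
on-shell momenta with $P=0$. Suppose that exactly $z$ of the momenta
vanish identically on ${\cal Y}$, and put $r=m-z$. The tensor product of
the resolutions gives ${\rm pd}\leq r+2z$, so that
\be
{\rm depth}\,{\cal N}_{\mathfrak p}\geq3r+2z-\dim{\cal Y}\ .
\ee
For $r=0$ we have $\dim{\cal Y}=0$. The case $r=1$ is impossible, and for
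$r=2$ we have $\dim{\cal Y}\leq3$. For $r\geq3$ we eliminate one momentum.
Its shell condition is a nontrivial equation on the irreducible product
of the other $r-1$ shells, so $\dim{\cal Y}\leq3r-4$. In every case the
depth is at least $\min(m+1,4)$, which proves (\ref{vanish}).

Introduce ghosts $C_j$ and the differential $sA_j=-dC_j$,
$s\chi_j=sC_j=0$, which anticommutes with $d$. Then $\tA_j=A_j+C_j$
satisfies $(s+d)\tA_j=f_j$. We consider forms in which each of the $n$
slots contains either an element of $M$ or a ghost, possibly
differentiated. In one slot, the kernel of $s$ on $M$ is $N$, and its
cokernel is spanned by the undifferentiated ghosts. By the K\"unneth
formula, the $s$-cohomology in ghost number $k$ consists of the sums
$\sum_{|I|=k}\omega_IC_I$. Here $C_I$ is a product of undifferentiated
ghosts in the slots $I$, and $\omega_I$ has coefficients in
$N^{\otimes(n-k)}$. In positive ghost number $d$ has no cohomology below
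form degree 4, since the unconstrained momentum of one ghost can be
traded for $P$.

Condition (\ref{ward}) says that $a_0=Vd^4x$ satisfies $sa_0+da_1=0$. It
can therefore be completed to
\be
(s+d)(a_0+a_1+\dots+a_k)=0\ ,\qquad k\leq\min(n,4)\ ,
\ee
where $a_j$ has ghost number $j$ and form degree $4-j$. The last term is
$s$-closed, so $a_k=\sum_I\omega_IC_I+sb$. The preceding equation gives
$d\omega_I=0$. If every $\omega_I=d\eta_I$, with invariant $\eta_I$, then
$a_k=d\sum_I\eta_IC_I+sb'$. Subtracting $(s+d)(\sum_I\eta_IC_I+b')$ then
lowers $k$, and changes $V$ only trivially. When $k=0$ is reached, $V$ is
invariant.

For $n\geq4$, equation (\ref{vanish}) allows every such step except when
$n=k=4$. In that case $a_4=c\,C_1C_2C_3C_4$ up to an $s$-exact term, with
internal indices suppressed. We remove the exact term and subtract
$c\,\tA_1\tA_2\tA_3\tA_4$. The new $a_3$ is $s$-closed, and the equation in
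ghost number 3 says that $cf_1$ is $d$ of an invariant form. An
undifferentiated $f$ is not a derivative of invariants, so $c=0$. Thus
for $n\geq4$ the vertex is invariant up to a trivial one.

For $n=3$ there are three steps to examine. At $k=3$, $\omega$ is a
constant Lorentz invariant 1-form, hence zero. At $k=2$, the Lorentz
invariant 2-forms with coefficients in $N$ are $f^\pm$ and, for a Proca
field $W$, $dW$ and $*dW$. Of the last two, the first is exact and the
second is not closed. We are left with the part of ghost number 2 of
\be
y=\sum_\pm\left(c_1^\pm f_1^\pm\tA_2\tA_3-c_2^\pm\tA_1f_2^\pm\tA_3
+c_3^\pm\tA_1\tA_2f_3^\pm\right)\ .
\ee
Since $f^+\wedge f^-=0$,
\be
\begin{split}
(s+d)y=\sum_\pm\big[&(c_1^\pm-c_2^\pm)f_1^\pm f_2^\pm\tA_3
+(c_3^\pm-c_1^\pm)f_1^\pm\tA_2f_3^\pm\\
&+(c_2^\pm-c_3^\pm)\tA_1f_2^\pm f_3^\pm\big]\ .
\end{split}
\ee
Subtracting $y$, we find as before that the coefficients of the ghosts
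in this expression must be derivatives of invariant forms. They contain
only undifferentiated $f$, so $c_1^\pm=c_2^\pm=c_3^\pm\equiv c^\pm$. For
$c^+=c^-$, $y$ is a multiple of $(s+d)(\tA_1\tA_2\tA_3)$ and is trivial. For
$c^+=-c^-$ we obtain the ordered Yang-Mills vertex
\be\label{YM}
t_{abc}\left(f_1^{a\,\mu\nu}A^b_{2\mu}A^c_{3\nu}
+f_2^{b\,\mu\nu}A^c_{3\mu}A^a_{1\nu}
+f_3^{c\,\mu\nu}A^a_{1\mu}A^b_{2\nu}\right)\ ,
\ee
whose coefficients $t_{abc}$ need not be antisymmetric.

At $k=1$, $\omega$ is a conserved invariant current. The form $\omega\tA$ is
$(s+d)$-closed, and contributes the vertex $A_\mu J^\mu$. For two summands
$N',N''$ of $N$, the nontrivial currents form the space
$H^3(d;N'\otimes N'')={\rm Tor}_1^\cR(N',N'')$, with $p\to-p$ in one factor.
We need its Lorentz invariant part, which can be computed from a
resolution of either factor.

If $N'=N_\pm$, then by (\ref{res}) we need the 1-forms $v$ with
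coefficients in $N''$ and $(dv)^\pm=0$, modulo exact ones. The only
Lorentz invariant 1-forms are the gradients of scalars, which are exact,
and the Proca fields, for which $(dW)^\pm\neq0$. No nontrivial current
therefore involves $f$.

If both factors are matter modules, we need the covariant linear
expressions $v(\chi)$ which solve the free matter equations. On the
shell, a covariant expression is a constant matrix acting on the
internal indices, or the gradient of a scalar. The gradient does not
solve the Proca equation. Hence $v=T\chi$, where $T$ preserves the Lorentz
type and commutes with the mass matrix. The corresponding current is
given by Green's formula,
$\partial_\mu J^\mu(\chi,v)=\chi\cdot Kv-K\chi\cdot v$, and the vertex is
\be\label{AJ}
A^a_{1\mu}\,J^\mu(\chi_2,T_a\chi_3)\ ,
\ee
or a cyclic permutation of it.

The vertices (\ref{YM}) and (\ref{AJ}) have a common description. Under
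the integral only the cyclic part of $t_{abc}$ contributes, and it
defines a product on $\cA$. Up to normalization, $T_a$ defines a right
multiplication of the matter indices by $\cA$, and its transpose a left
multiplication. We thus have bilinear products $ax$ and $xa$, for
$a\in\cA$ and $x\in\cH$. They preserve the type of the field, commute with
the mass matrix, and satisfy
\be\label{cyc}
\langle xa,y\rangle=\langle x,ay\rangle\ ,\qquad(ax)^*=x^*a^*\ .
\ee
The second relation holds for real $U_n$, on taking the real part of the
decomposition. No associativity is implied so far. From now on,
$[\ ,\ ]$ denotes the commutator formed with these products together
with the $\star$-product. The sum of (\ref{YM}) and (\ref{AJ}) is the cubic
term $S_3^{\rm min}$ produced in $S_2$ by the substitutions
\be\label{minimal}
f_{\mu\nu}\to F_{\mu\nu}=f_{\mu\nu}-i[A_\mu,A_\nu]\ ,\qquad
\partial_\mu\chi\to D_\mu\chi=\partial_\mu\chi-i[A_\mu,\chi]\ .
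\ee
We summarize:

\begin{lemma}\label{vertices}
A real solution of (\ref{ward}) is the sum of an invariant vertex, a
trivial vertex and, only for $n=3$, a vertex $S_3^{\rm min}$ whose products
satisfy (\ref{cyc}).
\end{lemma}

A trivial term of degree $n$ has the form $\int Y\cdot K\Phi$. It is removed
from the action by $\Phi\to\Phi-Y$, which otherwise affects only terms of
higher degree.

\section{Uniqueness of the $\star$-gauge theories}

Let $S$ be consistent. By Lemma \ref{sep} with two waves,
$\delta^0S_3\approx0$. After a field redefinition, $S_3$ is the sum of
$S_3^{\rm min}$ and an invariant vertex. Put
\be
\delta^1_\alpha\Phi=i[\alpha,\Phi]\ .
\ee
To first order in the fields, $\delta^0+\delta^1$ maps $F$ to $i[\alpha,f]$
and $D_\mu\chi$ to $i[\alpha,\partial_\mu\chi]$. This uses only the Leibniz
rule. With (\ref{cyc}) it gives $\delta^0S_3+\delta^1S_2=0$. Lemma \ref{sep}
with three waves now provides a $\delta^2$ such that
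$\delta=\delta^0+\delta^1+\delta^2$ satisfies $\delta S=O(\Phi^4)$.

Consider the variation
\be
X=\delta_\alpha\delta_\beta-\delta_\beta\delta_\alpha-\delta_\gamma\ ,\qquad
\gamma=i[\beta,\alpha]\ .
\ee
It satisfies $XS=O(\Phi^3)$. It has no field-independent part, because
\be
(\delta^0_\alpha\delta^1_\beta-\delta^0_\beta\delta^1_\alpha)A_\mu
=i[\beta,\partial_\mu\alpha]-i[\alpha,\partial_\mu\beta]=\partial_\mu\gamma\ .
\ee
Its linear part is therefore a symmetry of $S_2$. That part is
\be\label{jacobi}
X^1\Phi=[\alpha,[\beta,\Phi]]-[\beta,[\alpha,\Phi]]-[[\alpha,\beta],\Phi]
+(\delta^0_\alpha\delta^2_\beta-\delta^0_\beta\delta^2_\alpha)\Phi\ .
\ee
The last term carries all the dependence on $S_4$ and on the invariant
cubic vertices, and it vanishes when $\alpha$ and $\beta$ have zero momentum.
The remaining terms then act only on the internal index of $\Phi$. By
Lemma \ref{free}, applied to matter waves and to waves with $f\neq0$, they
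vanish for each ordering. The orderings $\alpha\beta\Phi$, $\alpha\Phi\beta$
and $\Phi\alpha\beta$ give respectively
\be\label{assoc}
a(bx)=(ab)x\ ,\qquad a(xb)=(ax)b\ ,\qquad x(ab)=(xa)b\ ,
\ee
for all $a,b\in\cA$ and $x\in\cH$. In a commutative theory only the sum over
orderings has to vanish, which is the Jacobi identity. Here $\cA$ is an
{\it associative} algebra and $\cH$ is a bimodule over it. The mechanism
resembles the one which restricts Chan-Paton factors in string theory
\cite{MS}.

Positivity fixes the structure of $\cA$. By (\ref{cyc}), the left
multiplications satisfy $L_a^\dagger=L_{a^*}$ for the scalar product
$\langle x^*,y\rangle$. Let $\cA^2$ be the span of all products, and $\cA_0$
its orthogonal complement in $\cA$. Again by (\ref{cyc}), $a\in\cA_0$ if and
only if $a\cA=0$, and if and only if $\cA a=0$. For such an $a$ we have
$L_a^\dagger L_a=L_{a^*a}=0$ on the whole of $\cH$. Hence $\cA_0$ acts as zero
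from the left and, by conjugation, from the right. The algebra $\cA^2$ is
faithfully represented by matrices closed under Hermitian conjugation,
so it is a finite-dimensional $C^*$-algebra. Consequently
\be\label{algebra}
\cA=\cA_0\oplus{\rm Mat}_{n_1}(\mathbb C)\oplus\dots\oplus{\rm Mat}_{n_\ell}(\mathbb C)\ .
\ee
On the matrix blocks, (\ref{cyc}) gives
$\langle a,b\rangle=\sum_rg_r^{-2}\,{\rm Tr}\,a_rb_r$, with arbitrary couplings
$g_r>0$.

Let $e^r_{kl}$ be the matrix units. We adjoin an idempotent $e^0_{11}$, which
acts on $\cH$ from either side as $1-\sum_{r\geq1}\sum_ke^r_{kk}$. Then $\cH$ is
a unital bimodule over the semisimple algebra
${\cal B}=\bigoplus_{r=0}^\ell{\rm Mat}_{n_r}(\mathbb C)$, with $n_0=1$. It is
therefore a direct sum of spaces of $n_r\times n_t$ matrices. This is the
field content of Section 2, with $\cA_0$ labelling the neutral Maxwell
fields. The variation $\delta^0+\delta^1$ is exactly (\ref{stargauge}).

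It remains to determine the whole action. Suppose that, after field
redefinitions,
\be\label{induction}
S=S'+U_n+U_{n+1}+\dots\ ,
\ee
where $S'$ is a $\star$-gauge theory for this field content and $U_k$ has
degree $k$. For $n=3$ this holds with $U_3$ invariant, if we take for $S'$
the free action with the substitutions (\ref{minimal}). For $n\geq4$, the
lowest term of $(\delta^0+\delta^1)S$ is $\delta^0U_n$. By Lemmas \ref{sep} and
\ref{vertices}, a redefinition makes $U_n$ invariant. In either case,
Lemma \ref{sep} then applies to the next term and gives
\be
\delta^1_\alpha U_n+\delta^0_\alpha U_{n+1}\approx0\ .
\ee
We write the left-hand side as $\int\alpha^a\star w_a$. The terms in which
$\alpha$ is differentiated, including all of $\delta^0U_{n+1}$, contribute
total derivatives to $w_a$. The remaining terms are proportional to
$V(a\Phi_1,\dots,\Phi_n)-V(\Phi_1,\dots,\Phi_na)$, where $V$ is the cyclic
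kernel of $U_n$. By cyclicity, for every $j$ modulo $n$,
\be\label{balance}
V(\dots,\Phi_ja,\Phi_{j+1},\dots)-V(\dots,\Phi_j,a\Phi_{j+1},\dots)
\quad\mbox{is trivial}\ .
\ee
This holds for $a\in\cA^2$ and for the identity, hence for all $a\in{\cal B}$.

Define the averages
\be
\Pi_jV=\sum_{r=0}^\ell\frac1{n_r}\sum_{k,l=1}^{n_r}
V(\dots,\Phi_je^r_{kl},e^r_{lk}\Phi_{j+1},\dots)\ ,\qquad
\Pi=\Pi_1\cdots\Pi_n\ .
\ee
The $\Pi_j$ commute with one another by (\ref{assoc}). They preserve
invariant vertices, and also trivial ones, since the products commute
with the free equations. Their product preserves reality and cyclicity.
From (\ref{balance}) and $\sum_rn_r^{-1}\sum_{k,l}e^r_{kl}e^r_{lk}=1$, we see
that $V-\Pi_jV$ is trivial for each $j$. Then $V-\Pi V$ is trivial too, and a
redefinition replaces $V$ by $\Pi V$.

For $\Pi V$ the difference (\ref{balance}) vanishes exactly, because
\be
\sum_{k,l}ae^r_{kl}\otimes e^r_{lk}=\sum_{k,l}e^r_{kl}\otimes e^r_{lk}a\ .
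\ee
This means that the column index of each field is contracted with the
row index of the next. Thus $\Pi V$ is a sum of single traces of $f$, $\chi$
and their derivatives. We replace in it $f$ by $F$, and multiple
derivatives by symmetrized covariant derivatives. The result is a real
sum of terms (\ref{trace}), with lowest term $U_n$. Adding it to $S'$ gives
(\ref{induction}) with $n+1$ in place of $n$.

The redefinitions made at step $n$ have degree $n-1$, so their
composition exists as a formal series. Together with the converse shown
in Section 3, this proves our main result.

\begin{theorem}\label{main}
Let $\theta\neq0$. A twisted \P invariant action (\ref{S}) is consistent if
and only if a field redefinition turns it into a $\star$-gauge theory.
Consistency for two and three waves already forces the algebra
(\ref{algebra}) and the representations (\ref{stargauge}).
\end{theorem}

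\section{Other approaches to NC gauge symmetry}

At $\theta=0$, the structure constants of a gauge theory are read from the
vertex with three potentials and one derivative. Invariant and trivial
vertices contain more derivatives and do not affect it. By
(\ref{algebra}), the gauge algebra of the commutative limit of a
consistent action is
\be\label{allowed}
u(n_1)\oplus\dots\oplus u(n_\ell)\oplus u(1)^{\dim\cA_0}\ .
\ee
This excludes every compact semisimple algebra. It also excludes
$su(3)\oplus su(2)\oplus u(1)$, which has fewer Abelian than simple factors.
For these algebras, any action (\ref{S}) with one vector field per
generator is obstructed for at most three waves, whether or not it has
a twisted gauge symmetry. The constraints found in \cite{Giller} can
therefore not be removed by changing the vertices or by adding matter.
If one adds vector fields, as in \cite{ADMSW}, and obtains a consistent
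action (\ref{S}), the result is a $\star$-gauge theory.

In the braided theories \cite{braided,GS,bQED} on Moyal space, the cubic
vertex is the fully symmetrized commutative one, with $\star$-products
inserted. In our notation this means $ax=-xa$. The unit $e$ of $\cA^2$ would
then satisfy $e=-e$, so consistency requires all the products to vanish.
Braided QED and non-Abelian braided Yang-Mills theory with a compact
gauge algebra are thus obstructed for three waves. Their Noether
identities are known to be inhomogeneous \cite{braided,bQED}.
Theorem \ref{main} shows that the resulting obstruction survives any
change of the quartic and higher vertices, and the addition of any
invariant cubic ones. This statement concerns ordinary solutions of the
classical equations, and not quantization with braided statistics.

Finally, if the coefficients in (\ref{S}) do not depend on $\theta$, it is
enough to assume consistency order by order in $\theta$. Indeed, the
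left-hand side of (\ref{orderings}) is an entire function of $\theta$, and
vanishes if its Taylor series does. The models of \cite{envelope} have an
ordinary gauge invariance at each order, and are consistent in this
sense. When their gauge algebra is not of the form (\ref{allowed}), no
local change of variables $\Phi\to\Phi+O(\Phi^2)$, even a $\theta$-dependent
one, can bring them to the form (\ref{S}). For these algebras this proves
a remark made in \cite{CTZ}. It also limits the statement of \cite{CT} that
theories obtained from the Seiberg-Witten map possess the twisted \P
symmetry.

\section{Twist approach to noncommutative gravity}

Let now $\Phi=h_{\mu\nu}$ be a symmetric tensor and $S_2$ the Fierz-Pauli
action, invariant under
$\delta^0_\xi h_{\mu\nu}=\partial_\mu\xi_\nu+\partial_\nu\xi_\mu$. Let $S$ be of the
form (\ref{S}). We assume that at $\theta=0$ it is invariant under the
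diffeomorphisms of $g=\eta+\kappa h$, with $\kappa\neq0$:
\be\label{diffeo}
\delta h=\delta^0_\xi h+\kappa\,{\cal L}_\xi h\ .
\ee

Lemmas \ref{sep} and \ref{free} hold here with the same proofs, the
linearized Riemann tensor taking the place of $f$. Indeed, the kernel of
$K(p)$ is pure gauge for $p^2\neq0$. On the light cone, the remaining waves
are spanned by $u_{\mu\nu}=(bp)_\mu(bp)_\nu$ with $b$ self-dual or
anti-self-dual. A linear gauge invariant expression reduces on the shell
to symmetrized derivatives of the Weyl spinors \cite{PR}, which give the
independent monomials $\lambda^{k+4}\bar\lambda^k$ and
$\lambda^k\bar\lambda^{k+4}$.

Suppose that $S$ is consistent for two and three waves. Two applications
of Lemma \ref{sep} give a Lorentz covariant variation
$\delta=\delta^0+\delta^1+\delta^2$ with $\delta S=O(h^4)$. The field-independent
part of the commutator of two such variations,
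\be\label{Y}
Y=(\delta^0_\xi\delta^1_\zeta-\delta^0_\zeta\delta^1_\xi)h\ ,
\ee
satisfies $KY=0$. Let $q$ be the sum of the momenta of $\xi$ and $\zeta$. For
each ordering and $q^2\neq0$, we have
$Y_{\mu\nu}=i(q_\mu\gamma_\nu+q_\nu\gamma_\mu)$ with a unique $\gamma$. The
component $\gamma_\mu$ can be computed from $Y_{\mu\mu}$, with denominator
$q_\mu$. It can also be computed from $Y_{\mu\nu}$ and $Y_{\nu\nu}$ with
$\nu\neq\mu$, with denominator $q_\nu^2$. These denominators are coprime, so
$\gamma$ is a covariant polynomial and $Y=\delta^0_\gamma h$. When $\xi$ and
$\zeta$ have zero momentum, $\gamma$ vanishes, because there is no Lorentz
invariant tensor of rank three.

For $\xi$ of zero momentum, we write
\be
\delta^1_\xi h=L_\xi h+R_\xi h\ ,
\ee
where the two terms collect the words in which $\xi$ stands to the left
and to the right of $h$. Varying $\delta^0_\xi S_3+\delta^1_\xi S_2=0$ with
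respect to $h$, and setting the momentum of $\xi$ to zero, shows that
$L_\xi$ and $R_\xi$ each map free waves to free waves. The identity
$Y=\delta^0_\gamma h$, with $\xi$ of zero momentum, shows that each maps pure
gauge waves to pure gauge waves. Both operators therefore act on the
two-dimensional space of physical polarizations at a null momentum
$p\neq0$.

As in Section 5, the linear part of
$\delta_\xi\delta_\zeta-\delta_\zeta\delta_\xi-\delta_\gamma$ is a symmetry of $S_2$.
When both parameters have zero momentum, the terms containing $\delta^2$
or $\gamma$ drop out. We apply Lemma \ref{free} to the orderings
$\zeta\xi h$, $h\xi\zeta$ and $\zeta h\xi$, and obtain on physical polarizations
\be
L_\zeta L_\xi=0\ ,\qquad R_\zeta R_\xi=0\ ,\qquad L_\zeta R_\xi=R_\xi L_\zeta\ .
\ee
Hence
\be\label{nil}
(L_\xi+R_\xi)^3=0\ .
\ee

On the other hand, the identity $\delta^0S_3+\delta^1S_2=0$ remains true when
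the $\star$-products are replaced by ordinary ones. The difference between
$\delta^1_\xi$ and the term $\kappa{\cal L}_\xi$ of (\ref{diffeo}) is then a
symmetry of $S_2$ for arbitrary $\xi(x)$. By the argument of Lemma
\ref{free}, this difference acts as zero on physical polarizations. Thus
$L_\xi+R_\xi=i\kappa\,\xi\cdot p$, in contradiction with (\ref{nil}). We have
proved:

\begin{theorem}\label{grav}
Let $\theta\neq0$, and let $S[h]$ be a twisted \P invariant action with the
Fierz-Pauli quadratic term, whose commutative limit is invariant under
(\ref{diffeo}) with $\kappa\neq0$. Then some non-resonant superposition of
at most three free waves does not extend to a perturbative solution.
\end{theorem}

The proof applies also to a vierbein, if the commutative limit has local
Lorentz invariance. The antisymmetric part of $h$ is then pure gauge, and
we include its shifts in $\delta^0$. The parameter $\gamma$ acquires the
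component $Y_{[\mu\nu]}$, which vanishes at zero momenta by (\ref{Y}), and
the rest is unchanged. Theorem \ref{grav} therefore covers the action of
\cite{gravity} expanded about flat space, with any higher-curvature
corrections. It is a counterpart of the commutative result that
two-derivative couplings of several gravitons are governed by a
commutative algebra \cite{multigraviton}.

\section{Conclusions}

We have shown that twisted \P symmetry and the perturbative solvability
of the field equations determine the NC gauge theories completely. For
$\theta\neq0$ the consistency conditions hold separately for each ordering
of the fields, and the Jacobi identity is replaced by associativity. For
spin one, this yields the groups $U_\star(n)$, the $\star$-action on the
fields, the representations of the no-go theorem and the single-trace
form of every vertex. The uniqueness asserted in \cite{CT} thus holds
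among all actions of the form (\ref{S}). For spin two, the same conditions
would make the translations nilpotent, and there is no gravitational
interaction.

These results are classical, and the field redefinitions are formal
series in the fields. They assume finitely many fields with standard
kinetic terms, polynomial vertices, and that $\theta$ enters only through
the Moyal product. A consistent model with another gauge group, or with
gravity, has to give up at least one of these assumptions. The
Seiberg-Witten expansion and the dressing by Wilson lines \cite{Wilson}
both lie outside the class (\ref{S}). Whether a similar uniqueness holds
for the more general twists for which $\star$-gauge theories have recently
been constructed \cite{BM} remains open.

\end{document}
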